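\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Diag}{\operatorname{Diag}}

\begin{document}

\title{Kadomtsev--Petviashvili system and its reductions:\\ classification of the constraints in the Cauchy matrix approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sylvester equation $LM-MK=rs^T$ generates solutions of the Kadomtsev--Petviashvili (KP), modified KP and Schwarzian KP equations. Certain algebraic constraints linking $K$ with $L$ are known to reduce these equations to two dimensions. We determine all polynomial constraints that do so. Apart from powers of $l-k$ and factors in one variable, the constraint polynomial $R(l,k)$ must divide the numerator of $g(l)-g(k)$ for a nonconstant rational function $g$. Under every other constraint the master functions $S^{(i,j)}$ satisfy no polynomial relation. For a reducing constraint without such factors, the relations depend only on a function $g$ of least degree. For the KP equation they are exactly those of the rational Lax reduction $g(\cL)=A^{-1}B$.
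\end{abstract}

\section{Introduction}

The Sylvester equation
\begin{equation}\label{SE}
LM-MK=rs^T
\end{equation}
has a unique solution $M$ when the matrices $L$ and $K$ share no eigenvalue \cite{BR}, and it underlies several direct methods for integrable systems. One of them is the Cauchy matrix approach, introduced for lattice equations by Nijhoff, Atkinson and Hietarinta \cite{NAH} and extended to non-diagonal matrices by Zhang and Zhao \cite{ZZ}. One builds scalar functions $S^{(i,j)}$ from $M$, $r$ and $s$, and then looks for closed equations among them.

Zhao, Shen and Feng \cite{ZSF} used this approach for the continuous KP system, which consists of the KP, modified KP and Schwarzian KP equations. They found four constraints on $K$ and $L$ that force recurrence relations on the $S^{(i,j)}$. These lead to the Korteweg--de Vries (KdV), Boussinesq (BSQ) and extended BSQ systems. All four have the form $g(K)=g(L)$ with a polynomial $g$ of degree two or three. Fu and Nijhoff \cite{FN} treated polynomials of any degree for the discrete KP equations. Recently Takasaki \cite{T} identified the $S^{(i,j)}$ with coordinates on Sato Grassmannians and studied a constraint on their matrix version.

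Constraints of the type $g(l)=g(k)$ on the spectral parameters are also familiar from other methods. Examples are the $n$-reductions \cite{DJKM}, the reductions of the dressing method \cite{ZM} and the pseudo-reductions \cite{H,WL}. On the level of Lax operators, Krichever \cite{Kr} introduced the general rational reductions, and Helminck and van de Leur \cite{HL} showed them to be equivalent to the vector constrained KP hierarchies.

In these works a constraint is chosen and a reduced system is derived from it. This leaves open which other constraints give a reduction, and whether the constrained solutions obey further equations that the derivation misses. We answer both questions for polynomial constraints.
\begin{itemize}
\item A constraint reduces the KP system if and only if it is of the type $g(l)=g(k)$ with $g$ rational, in the sense of Sec.~\ref{s:con}. Otherwise the $S^{(i,j)}$ remain algebraically independent (Theorem~\ref{T1}).
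\item The reductions given by constraints without factors in one variable correspond one-to-one to the fields strictly between $\CC$ and $\CC(\zeta)$ (Theorem~\ref{T2}).
\item For such a reduction, the differential equations satisfied by the KP field are exactly those of one of Krichever's reductions (Theorem~\ref{T3}).
\end{itemize}
The sufficiency in the first statement is known in substance from the works above. The necessity and the other two statements are, to our knowledge, new.

The proof rests on soliton resonance, a phenomenon that goes back to Miles \cite{Mi}: solitons with parameters $(p,k)$ and $(l,p)$ combine to one with parameters $(l,k)$. This is also the commutation rule of vertex operators \cite{DJKM}. We express it as a residue formula for symmetric rational functions, in the spirit of Feigin and Stoyanovsky \cite{FS}. The problem then becomes one about algebraic correspondences with finite orbits, which were studied by Fried \cite{Fr}; see also \cite{Bu}.

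In Sec.~2 we recall the determining equation set (DES), define the constraints and derive identities for $S^{(i,j)}$. Sec.~3 shows how resonance propagates a relation from one curve of parameters to others. The three theorems and some examples are in Sec.~4, and Sec.~5 concludes. Two auxiliary results are proved in the appendices.

\section{The DES and constraints}

\subsection{The DES}

Let $L\in\CC_{N\times N}$ and $K\in\CC_{N'\times N'}$ be constant invertible matrices with disjoint spectra $\cE(L)$ and $\cE(K)$. The DES of \cite{ZSF} consists of \eqref{SE} and
\begin{equation}\label{DES}
\begin{aligned}
r_x&=Lr, & r_y&=-L^2r, & r_t&=4L^3r,\\
s_x&=-K^Ts, & s_y&=(K^T)^2s, & s_t&=-4(K^T)^3s.
\end{aligned}
\end{equation}
By a \emph{solution} we mean such data, of any sizes, together with a constant matrix $C\in\CC_{N'\times N}$. It is considered at the points where $\tau=|I+MC|\neq0$.

Put $\theta(\zeta)=\zeta x-\zeta^2y+4\zeta^3t$. The \emph{soliton solution with pairs} $(l_\nu,k_\nu)$, $\nu=1,\dots,N$, is
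\begin{equation}\label{sol}
L=\Diag(l_\nu),\quad K=\Diag(k_\nu),\quad C=\Diag(c_\nu),\quad r_\nu=e^{\theta(l_\nu)},\quad s_\nu=e^{-\theta(k_\nu)}.
\end{equation}
Absorbing $c_\nu$ into $r_\nu$ brings it to the form $C=I$ used for the reductions in \cite{ZSF}.

\subsection{Objects $S^{(i,j)}$}

The master functions are
\begin{equation}\label{S}
S^{(i,j)}=s^TK^jXL^ir,\qquad X=C(I+MC)^{-1}=(I+CM)^{-1}C,\qquad i,j\in\mathbb Z.
\end{equation}
We quote from \cite[Sec.~2]{ZSF} their evolution:
\begin{equation}\label{evo}
\begin{aligned}
S^{(i,j)}_x&=S^{(i+1,j)}-S^{(i,j+1)}-S^{(i,0)}S^{(0,j)},\\
S^{(i,j)}_y&=-S^{(i+2,j)}+S^{(i,j+2)}+S^{(i,1)}S^{(0,j)}+S^{(i,0)}S^{(1,j)},\\
S^{(i,j)}_t&=4\bigl(S^{(i+3,j)}-S^{(i,j+3)}-S^{(i,0)}S^{(2,j)}-S^{(i,1)}S^{(1,j)}-S^{(i,2)}S^{(0,j)}\bigr).
\end{aligned}
\end{equation}
As shown there, $u=S^{(0,0)}$ satisfies the potential KP equation
\begin{equation}\label{pKP}
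u_{xt}-u_{xxxx}-12u_xu_{xx}-3u_{yy}=0,
\end{equation}
so that $\varpi=2u_x$ solves the KP equation. The function $S^{(-1,-1)}+x$ solves the Schwarzian KP equation. The functions $v=1+S^{(0,-1)}$ and $w=1-S^{(-1,0)}$ solve potential modified KP equations, and
\begin{equation}\label{vw}
v_y=-v_{xx}-2u_xv,\qquad w_y=w_{xx}+2u_xw.
\end{equation}

Let $\cA$ be the polynomial ring over $\CC$ in the symbols $S^{(i,j)}$. By \eqref{evo}, every differential polynomial in the master functions is represented by an element of $\cA$.

\begin{Proposition}\label{P:ind}
Each of the following families is algebraically independent in $\cA$:
\begin{enumerate}
\item[(i)] $\partial_x^a\partial_y^bS^{(i,j)}$ with $a,b\ge0$, for fixed $i,j$;
\item[(ii)] $\partial_x^a\partial_y^b\partial_t^cu$ with $a,c\ge0$ and $b\in\{0,1\}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By the Jacobian criterion it suffices that the linear parts be linearly independent. Identify $S^{(i,j)}$ with $l^ik^j$, and put $\xi=l-k$, $\eta=l+k$. The linear part of $\partial_x^a\partial_y^b\partial_t^cS^{(i,j)}$ is then
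\[
(-1)^bl^ik^j\,\xi^{a+b+c}\eta^b(\xi^2+3\eta^2)^c.
\]
After division by $l^ik^j$, its term of highest degree in $\eta$ is a nonzero multiple of $\xi^{a+b+c}\eta^{b+2c}$. Within each family these monomials are distinct.
\end{proof}

\subsection{Constraints on $K$ and $L$}\label{s:con}

For a nonzero polynomial $R(l,k)=\sum R_{ab}l^ak^b$, consider the constraint
\begin{equation}\label{con}
R[C]:=\sum R_{ab}K^bCL^a=0.
\end{equation}
Let $\cD_R$ be the class of all solutions satisfying \eqref{con}. It contains the soliton solutions whose pairs lie on $R=0$. Let $\cI_R\subset\cA$ be the ideal of polynomials vanishing on all of $\cD_R$.

The constraints of \cite{ZSF} have $C=I$. They correspond to $R=l+k$, to $R=k-\omega l$ with $\omega^2+\omega+1=0$, and to $R=(g(l)-g(k))/(l-k)$ with $g$ cubic.

We have $(R_1R_2)[C]=R_1[R_2[C]]$, and the map $C\mapsto CL-KC$ is invertible. Hence factors $l-k$ do not affect $\cD_R$. We remove them and write
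\begin{equation}\label{fac}
R=\alpha(l)\beta(k)R_0(l,k),
\end{equation}
where $R_0$ is divisible neither by $l-k$ nor by a nonconstant polynomial in one variable.

For a rational function $g=P/Q$ in lowest terms, of degree $n=\max(\deg P,\deg Q)\ge1$, put
\[
\Delta_g(l,k)=P(l)Q(k)-Q(l)P(k).
\]
This polynomial has no factor in one variable. It is squarefree, because $P-g(k)Q$ has simple roots for generic $k$. Replacing $g$ by a M\"obius transform of $g$ multiplies it by a nonzero constant.

We call $R$ \emph{separated} if $R_0$ divides $\Delta_g$ for some nonconstant $g$. In that case $R_0$ is squarefree, and the functions $f\in\CC(\zeta)$ with $f(l)=f(k)$ on $R_0=0$ form a field larger than $\CC$. By L\"uroth's theorem this field is $\CC(g)$ for some $g$, unique up to M\"obius transformations. We call this $g$ the \emph{generator} of $R$.

\subsection{Some identities with $S^{(i,j)}$}

For every rational function $g$ regular on $\cE(L)\cup\cE(K)$,
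\begin{equation}\label{id}
\begin{split}
Xg(L)-g(K)X={}&X\bigl(g(L)M-Mg(K)\bigr)X\\
&+(I+CM)^{-1}\bigl(Cg(L)-g(K)C\bigr)(I+MC)^{-1}.
\end{split}
\end{equation}
To check this, multiply by $I+CM$ on the left and by $I+MC$ on the right. If $g=\sum\gamma_a\zeta^a$ is a polynomial and $g(K)C=Cg(L)$, then \eqref{id} gives
\begin{equation}\label{rec}
\sum_a\gamma_a\Bigl(S^{(i+a,j)}-S^{(i,j+a)}-\sum_{b=0}^{a-1}S^{(i,b)}S^{(a-1-b,j)}\Bigr)=0.
\end{equation}
This contains the recurrences of \cite[Propositions 2--5]{ZSF}. In general they are replaced by a rank condition.

\begin{Proposition}\label{P:rank}
Let $R_0$ divide $\Delta_g=\sum\Delta_{ab}l^ak^b$, where $\deg g=n$. On $\cD_R$ the infinite matrix
\[
H^{(i,j)}=\sum\Delta_{ab}S^{(i+a,j+b)}
\]
has rank at most $n+\deg\alpha+\deg\beta$.
\end{Proposition}

\begin{proof}
Fix a solution and a point. The matrix $M$ is a linear combination of the matrices $L^ars^TK^b$. It therefore maps into the span of the vectors $L^ar$ and annihilates the common kernel of the rows $s^TK^b$. Restricting to that span and factoring out that kernel preserves $\tau$, the $S^{(i,j)}$ and the constraint. We may thus assume that $r$ is cyclic for $L$ and $s$ is cyclic for $K^T$. Then
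\[
\dim\ker\alpha(L)\le\deg\alpha,\qquad \dim\ker\beta(K)\le\deg\beta.
\]
After a M\"obius transformation of $g$, we may also assume that $Q(L)$ and $Q(K)$ are invertible.

Put $Y=Cg(L)-g(K)C=Q(K)^{-1}\Delta_g[C]Q(L)^{-1}$. The constraint gives $\beta(K)Y\alpha(L)=0$, so $Y$ has rank at most $\deg\alpha+\deg\beta$. Next write $\Delta_g/(l-k)=\sum_{a,b<n}\delta_{ab}l^ak^b$. By \eqref{SE},
\[
Q(L)\bigl(g(L)M-Mg(K)\bigr)Q(K)=\sum_{a,b<n}\delta_{ab}L^ars^TK^b,
\]
and this matrix has rank at most $n$. Since
\[
H^{(i,j)}=s^TK^jQ(K)\bigl(Xg(L)-g(K)X\bigr)Q(L)L^ir,
\]
the assertion follows from \eqref{id}.
\end{proof}

\section{Relations among $S^{(i,j)}$ and resonance}

\subsection{Expansion of a relation}

Fix a solution and a point $(x,y,t)$. Define a linear functional by $\lambda(l^ik^j)=s^TK^jCL^ir$. It annihilates the ideal generated by $|lI-L|$ and $|kI-K|$. Hence it is a finite combination of derivatives at points of $\cE(L)\times\cE(K)$, and $\lambda^{\otimes N}$ is defined on the ring
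\[
\cO_N=\CC\bigl[l_\nu^{\pm1},\,k_\nu^{\pm1},\,(l_\nu-k_{\nu'})^{-1}:\ 1\le\nu,\nu'\le N\bigr].
\]
In this section $N$ counts pairs of variables and is unrelated to the size of the solution.

The matrix $M$ arises from $1/(l-k)$ by the substitution $l^ak^b\mapsto L^ars^TK^b$. For small $C$, the geometric series for $(I+MC)^{-1}$ therefore gives
\begin{equation}\label{ser}
S^{(i,j)}=\sum_{N\ge1}\lambda^{\otimes N}\left(\frac{k_1^j\,l_N^i}{(k_2-l_1)(k_3-l_2)\cdots(k_N-l_{N-1})}\right).
\end{equation}

For a monomial $F\in\cA$, define $F_N(l_1,k_1;\dots;l_N,k_N)\in\cO_N$ as follows. Distribute the labels $1,\dots,N$ into nonempty ordered lists, one for each factor of $F$. A list $(\nu_1,\dots,\nu_q)$ attached to $S^{(i,j)}$ contributes
\[
\frac{k_{\nu_1}^j\,l_{\nu_q}^i}{(k_{\nu_2}-l_{\nu_1})\cdots(k_{\nu_q}-l_{\nu_{q-1}})}.
\]
Multiply these contributions and sum over all distributions. Extend the definition linearly to $\cA$, so that $F_0$ is the constant term of $F$. Then \eqref{ser} yields, for small $C$,
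\begin{equation}\label{Fser}
F=\sum_{N\ge0}\frac1{N!}\lambda^{\otimes N}(F_N).
\end{equation}

\begin{Proposition}\label{P:FN}
The function $F_N$ is symmetric in the pairs $(l_\nu,k_\nu)$. Off the coordinate hyperplanes, it has at most simple poles, on $l_\nu=k_{\nu'}$ with $\nu\ne\nu'$. For $N\ge1$,
\begin{equation}\label{res}
\bigl[(k_2-l_1)F_{N+1}\bigr]_{l_1=k_2}=F_N(l_2,k_1;l_3,k_3;\dots;l_{N+1},k_{N+1}).
\end{equation}
If $F\neq0$ and $N_0$ is the least degree of its monomials, then $F_{N_0}$ is a nonzero Laurent polynomial.
\end{Proposition}

\begin{proof}
The symmetry and the location of the poles follow from the definition. The left side of \eqref{res} retains exactly the distributions in which the label $2$ directly follows the label $1$. Merging these two labels into one, with variables $(l_2,k_1)$, gives the right side. Only monomials of degree $N_0$ contribute to $F_{N_0}$, and all their lists have length one. So $F_{N_0}$ is the polarization of the lowest homogeneous part of $F$ under $S^{(i,j)}\mapsto l^ik^j$, which is nonzero.
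\end{proof}

\subsection{Null sets}

By a \emph{curve} we mean an irreducible algebraic curve in $\CC^2$ on which both $l$ and $k$ are nonconstant. The diagonal $l=k$ is allowed. A \emph{weighted curve} $(Z,d)$ is a curve together with an integer $d\ge1$.

A set $\cZ$ of weighted curves is \emph{null for $F$} if $F_0=0$ and
\begin{equation}\label{null}
\partial_{l_1}^{\sigma_1}\cdots\partial_{l_N}^{\sigma_N}F_N=0\quad\text{on }Z_1\times\dots\times Z_N
\end{equation}
for all $N\ge1$, all $(Z_\nu,d_\nu)\in\cZ$ and all $0\le\sigma_\nu<d_\nu$. Repetitions among the $Z_\nu$ are allowed. No such product lies in the polar set of $F_N$, so \eqref{null} makes sense as an identity of rational functions.

\begin{Proposition}\label{P:null}
\begin{enumerate}
\item[(i)] If $F\in\cI_R$, then the components of $R_0=0$, weighted by their multiplicities, form a null set for $F$.
\item[(ii)] Let $R=R_0$ be squarefree. The following are equivalent: (a) $F\in\cI_R$; (b) $F$ vanishes at the origin for all soliton solutions with generic pairs on $R=0$ and small $c_\nu$; (c) the components of $R=0$, with weight one, form a null set for $F$.
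\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Taking $C=0$ gives $F_0=0$. Choose generic points $(l_\nu,k_\nu)\in Z_\nu$ and orders $\sigma_\nu<d_\nu$. Let $K=\Diag(k_\nu)$. Let $L$ be block diagonal, its $\nu$th block being the lower triangular Jordan block of size $\sigma_\nu+1$ with eigenvalue $l_\nu$. Let $C$ be block diagonal with the rows $(0,\dots,0,c_\nu)$ as blocks. At the origin, take $s=(1,\dots,1)^T$ and let each block of $r$ be $(1,0,\dots,0)^T$.

The polynomial $R(\cdot,k_\nu)$ vanishes at $l_\nu$ to order at least $d_\nu$, so $R[C]=0$. Moreover
\[
\lambda(f)=\sum_\nu \frac{c_\nu}{\sigma_\nu!}\,\partial_l^{\sigma_\nu}f(l_\nu,k_\nu).
\]
The coefficient of $c_1\cdots c_N$ in \eqref{Fser} is thus a nonzero multiple of the left side of \eqref{null}, which must vanish.

(ii) Clearly (a) implies (b). The argument of (i) with all $\sigma_\nu=0$ shows that (b) implies (c). Assume (c), and let $\mathfrak r\subset\cO_N$ be the ideal generated by the $R(l_\nu,k_\nu)$. The ring $\cO_N/\mathfrak r$ is a localization of a tensor power of the reduced $\CC$-algebra $\CC[l,k]/(R)$, so it is reduced. By the Nullstellensatz, $F_N\in\mathfrak r$.

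For a solution in $\cD_R$ we have $\lambda(Rl^ik^j)=s^TK^jR[C]L^ir=0$. Since $\lambda^{\otimes N}$ depends only on finitely many Taylor coefficients, it annihilates $\mathfrak r$. By \eqref{Fser}, $F$ vanishes when $C$ is replaced by $\varepsilon C$ with $\varepsilon$ small. Its value is rational in $\varepsilon$, so it also vanishes at $\varepsilon=1$.
\end{proof}

\begin{Proposition}\label{P:bound}
If $F\ne0$, a null set for $F$ contains only finitely many curves, and its weights are bounded.
\end{Proposition}

\begin{proof}
Since $F_0=0$, we have $N_0\ge1$. By Proposition~\ref{P:FN}, $0\ne F_{N_0}\in U^{\otimes N_0}$ for some finite-dimensional space $U$ of Laurent polynomials in $l,k$. Consider on $U$ the functionals $f\mapsto\partial_l^\sigma f(l,k)$, where $(Z,d)\in\cZ$, $\sigma<d$ and $(l,k)\in Z\cap(\CC^*)^2$. By \eqref{null}, all their tensor products annihilate $F_{N_0}$, so they do not span $U^*$. Hence some nonzero $f\in U$ is annihilated by all of them. This $f$ vanishes to order at least $d$ along $Z$ for every $(Z,d)\in\cZ$, and it has only finitely many irreducible factors.
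\end{proof}

\subsection{Resonance}

For two curves, let $Z_2\circ Z_1$ be the Zariski closure of the projection to the $(l,k)$-plane of
\[
\Gamma=\{(l,p,k):\ (p,k)\in Z_1,\ (l,p)\in Z_2\}.
\]
The set $\Gamma$ is nonempty and is defined by two equations in $\CC^3$. Each of the three coordinates has finite fibres on it. Therefore $Z_2\circ Z_1$ is a finite nonempty union of curves. The next result is the central step.

\begin{Proposition}\label{P:reso}
Let $\cZ$ be null for $F$, let $(Z_1,d_1),(Z_2,d_2)\in\cZ$, and let $Z$ be a component of $Z_2\circ Z_1$. Put
\[
d=\begin{cases}d_1+d_2-1&\text{if $Z$ is not the diagonal},\\ d_1+d_2-2&\text{if $Z$ is the diagonal}.\end{cases}
\]
If $d\ge1$, then $\cZ\cup\{(Z,d)\}$ is null for $F$.
\end{Proposition}

\begin{proof}
We prove \eqref{null} for all $N$ by induction on the number of factors that carry $(Z,d)$. If there is none, \eqref{null} is the hypothesis. Otherwise, by symmetry, let the first factor be one of them.

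Choose a generic point $(l^0,p^0,k^0)$ on a component of $\Gamma$ lying over $Z$. Apply the prescribed derivatives in the other $N-1$ pairs, and evaluate at generic points of their curves. This operation turns $F_N$ into a rational function $f(l,k)$, holomorphic near $(l^0,k^0)$. Applied to the last $N-1$ pairs of $(k_2-l_1)(k_1-l_2)F_{N+1}$, it gives a function $G(l_1,k_1;l_2,k_2)$, holomorphic near $(p^0,k^0;l^0,p^0)$. By \eqref{res},
\begin{equation}\label{Gres}
G(p,k;l,p)=(k-l)f(l,k)=:h,
\end{equation}
and $h$ does not depend on $p$.

Near the chosen point, $Z_1$ is given by $l_1=\xi(k_1)$ and $Z_2$ by $k_2=\eta(l_2)$, where $\xi$ and $\eta$ are locally biholomorphic. We use $\xi$ and $\eta$ as coordinates in place of $k_1$ and $l_2$. The induction hypothesis applies to $F_{N+1}$ with $(Z_1,d_1)$ and $(Z_2,d_2)$ in the first two factors. Together with the Leibniz rule and continuity, it gives $\partial_{l_1}^a\partial_\eta^bG=0$ on $Z_1\times Z_2$ for $a<d_1$, $b<d_2$. By Taylor's formula,
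\[
G=(l_1-\xi)^{d_1}G_1+(k_2-\eta)^{d_2}G_2
\]
with $G_1$ and $G_2$ holomorphic.

Set $l_1=k_2=p$. Differentiate at fixed $p$, use \eqref{Gres}, and then put $\xi=\eta=p$. We obtain
\begin{equation}\label{hd}
\partial_\xi^a\partial_\eta^bh=0\quad\text{on }\xi=\eta,\qquad a<d_1,\ b<d_2.
\end{equation}
Suppose that $h=(\xi-\eta)^\sigma h_1$, where $\sigma\le d_1+d_2-2$ and $h_1$ does not vanish identically on $\xi=\eta$. Choose $a<d_1$ and $b<d_2$ with $a+b=\sigma$. The left side of \eqref{hd} is then $(-1)^b\sigma!\,h_1$, a contradiction.

Thus $h$ vanishes to order at least $d_1+d_2-1$ along $\xi=\eta$, which is a branch of $Z$. Division by $k-l$ lowers this order only if $Z$ is the diagonal, and then by one. Hence $\partial_l^\sigma f=0$ on this branch for $\sigma<d$. Since $f$ is rational and $Z$ is irreducible, the same holds on all of $Z$.
\end{proof}

Let $\cC(R)$ be the smallest set of non-diagonal curves that contains the components of $R_0=0$ and, with any $Z_1$ and $Z_2$, all non-diagonal components of $Z_2\circ Z_1$. Each condition \eqref{null} involves only finitely many curves. So Proposition~\ref{P:reso} shows that if the components of $R_0=0$ with weight one are null for $F$, then so is $\cC(R)$ with weight one.

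The following fact is essentially classical (cf.\ \cite{Fr,Bu}). We prove it in Appendix~\ref{A}.

\begin{Proposition}\label{P:fin}
Let $R_0$ be squarefree and nonconstant. Then $\cC(R)$ is finite if and only if $R$ is separated. In that case $\cC(R)$ consists of all non-diagonal components of $\Delta_g=0$, where $g$ is the generator of $R$.
\end{Proposition}

\section{Reduction}

\subsection{Existence of a reduction}

\begin{Theorem}\label{T1}
Let $R(l,k)$ be a nonzero polynomial.
\begin{enumerate}
\item[(i)] If $R$ is separated, then $\cI_R\neq0$. For each $(i,j)$ there is a nonzero polynomial differential equation, in the variables $x$ and $y$ alone, which $S^{(i,j)}$ satisfies throughout $\cD_R$.
\item[(ii)] If $R$ is not separated, then $\cI_R=0$. No $S^{(i,j)}$ satisfies such an equation. Every differential polynomial in $u$ that vanishes on $\cD_R$ belongs to the differential ideal generated by the left side of \eqref{pKP}.
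\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Let $R_0$ divide $\Delta_g$, with $\deg g=n$. For $J\geq 1$, consider the linear map
\[
\bigl(S^{(a,b)}\bigr)_{-J\le a,b\le J+n}\longmapsto\bigl(H^{(a,b)}\bigr)_{-J\le a,b\le J}.
\]
It is the transpose of multiplication by $\Delta_g$, so it is onto. Its kernel therefore has dimension $O(J)$. The matrices of size $2J+1$ and of bounded rank also form a variety of dimension $O(J)$. By Proposition~\ref{P:rank}, the values on $\cD_R$ of the $S^{(a,b)}$ with $|a|,|b|\le J$ lie in a variety of dimension $O(J)$.

By \eqref{evo}, the derivatives $\partial_x^a\partial_y^bS^{(i,j)}$ with $a+b\le q$ are polynomials in these values if $J=|i|+|j|+2q$. There are $(q+1)(q+2)/2$ such derivatives, and their values lie in a variety of dimension $O(q)$. For large $q$ they satisfy a nonzero polynomial equation. By Proposition~\ref{P:ind}(i), this equation is a nonzero element of $\cI_R$.

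(ii) Let $0\ne F\in\cI_R$. We show that $R$ is separated. This is trivial if $R_0$ is constant, so assume that it is not. By Proposition~\ref{P:null}(i), the components of $R_0=0$ with their multiplicities are null for $F$.

Suppose that a component $Z_0$ is multiple. Starting from $(Z_0,2)$, compose repeatedly with $(Z_0,2)$, choosing one component at each step. By Proposition~\ref{P:reso}, a step raises the weight by one, unless the new curve is the diagonal, in which case the weight is unchanged. The diagonal cannot occur twice in a row, because its composition with $Z_0$ is $Z_0$. The weights are thus unbounded, contrary to Proposition~\ref{P:bound}. So $R_0$ is squarefree.

Now $\cC(R)$ is null for $F$, hence finite by Proposition~\ref{P:bound}. By Proposition~\ref{P:fin}, $R$ is separated. This proves that $\cI_R=0$ whenever $R$ is not separated.

The second assertion follows from Proposition~\ref{P:ind}(i). For the third, use \eqref{pKP} and its derivatives to eliminate all derivatives of $u$ of order at least two in $y$. The remainder still vanishes on $\cD_R$, so it is zero by Proposition~\ref{P:ind}(ii).
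\end{proof}

The theorem applies in particular to $u$, $v$, $w$ and $S^{(-1,-1)}$. Thus the KP, modified KP and Schwarzian KP equations are reduced by exactly the same constraints.

The theorem also covers several simultaneous constraints $R_1[C]=\dots=R_q[C]=0$. If $R$ is the greatest common divisor of the $R_\nu$, then the ideal they generate contains $\alpha_1(l)R$ for some nonzero polynomial $\alpha_1$. The constrained class lies between $\cD_R$ and $\cD_{\alpha_1R}$, so it is reduced exactly when $R$ is separated. For solitons, the constraint need not even be algebraic.

\begin{Corollary}
Let $\Sigma$ be any set of pairs $(l,k)$ of distinct nonzero complex numbers. The soliton solutions with pairs in $\Sigma$ satisfy a common nonzero relation $F\in\cA$ if and only if $\Sigma$ lies in the zero set of a separated polynomial.
\end{Corollary}

\begin{proof}
Sufficiency is Theorem~\ref{T1}(i). Conversely, let $F\neq0$ vanish on these solutions. As in Proposition~\ref{P:null}, $F_N$ vanishes at the points of $\Sigma^N$ where all $l_\nu\neq k_{\nu'}$. Hence the Laurent polynomial $F_N\prod_{\nu,\nu'}(l_\nu-k_{\nu'})^2$ vanishes on $\Sigma^N$, and so on the $N$th power of the Zariski closure $\overline\Sigma$. Since $F_{N_0}\neq0$, this closure is not the whole plane, and the curves contained in it form a null set. By Propositions~\ref{P:bound}--\ref{P:fin}, these curves lie in some $\Delta_g=0$. The rest of $\overline\Sigma$ lies on finitely many lines $l=\text{const}$ or $k=\text{const}$.
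\end{proof}

\subsection{Dependence on the constraint}

From now on $R=R_0$ is nonconstant and separated. Its generator then has degree at least two. For any $g$ of degree at least two, write $\cI_g=\cI_{\Delta_g}$.

\begin{Theorem}\label{T2}
\begin{enumerate}
\item[(i)] If $g$ is the generator of $R$, then $\cI_R=\cI_g$. A relation belongs to this ideal as soon as it holds for the soliton solutions with pairs on $R=0$.
\item[(ii)] For $g$ and $h$ of degree at least two, $\cI_h\subset\cI_g$ if and only if $h\in\CC(g)$.
\end{enumerate}
Hence the ideals $\cI_R$ correspond one-to-one to the fields strictly between $\CC$ and $\CC(\zeta)$.
\end{Theorem}

\begin{proof}
(i) Since $R$ divides $\Delta_g$, we have $\cI_g\subset\cI_R$. Suppose that $F$ vanishes on the solitons with pairs on $R=0$. By Propositions~\ref{P:null}(ii) and \ref{P:reso}, the set $\cC(R)$ is null for $F$. By Proposition~\ref{P:fin}, it consists of all components of the squarefree polynomial $\Delta_g/(l-k)$. Applying Proposition~\ref{P:null}(ii) to this polynomial gives $F\in\cI_g$.

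(ii) If $h\in\CC(g)$, then $\Delta_g$ divides $\Delta_h$, and so $\cI_h\subset\cI_g$. If $h\notin\CC(g)$, then $h$ is not constant on the generic fibre of $g$. Hence $\Delta_h$ does not vanish identically on some component $Z$ of $\Delta_g=0$. Put $N=\deg h+1$ and form $H^{(i,j)}$ from $\Delta_h$. By Proposition~\ref{P:rank}, the minor $\det(H^{(i,j)})_{0\le i,j<N}$ belongs to $\cI_h$.

Take $N$ solitons with generic pairs on $Z$. At the origin, the term of this minor of lowest order in the $c_\nu$ is
\[
\prod_\nu c_\nu\Delta_h(l_\nu,k_\nu)\prod_{\nu<\nu'}(l_{\nu'}-l_\nu)(k_{\nu'}-k_\nu)\neq0.
\]
So the minor does not belong to $\cI_g$.

Finally, every field strictly between $\CC$ and $\CC(\zeta)$ is $\CC(g)$ with $\deg g\geq2$, and it arises from $R=\Delta_g/(l-k)$.
\end{proof}

\subsection{Reduction to rational Lax operators}\label{s:lax}

We now identify the reduced equations for $\varpi$. After a M\"obius transformation, the generator is
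\[
g=P/Q=\zeta^{n-m}+g_1\zeta^{n-m-1}+\cdots,
\]
with $P$ and $Q$ monic and coprime, and $n=\deg P>m=\deg Q$. Let $\partial=\partial_x$, and consider
\[
A=\partial^m+a_1\partial^{m-1}+\dots+a_m,\qquad B=\partial^n+b_1\partial^{n-1}+\dots+b_n,\qquad b_1=a_1+g_1,
\]
where $a_1=0$ if $m=0$. We call the $n+m-1$ free coefficients $a_1,\dots,a_m,b_2,\dots,b_n$ the \emph{fields}.

There is a unique operator $\cL=\partial+u_1\partial^{-1}+u_2\partial^{-2}+\cdots$ such that
\begin{equation}\label{rat}
g(\cL)=A^{-1}B.
\end{equation}
Indeed, the coefficient of $\partial^{n-m-1-j}$ in $g(\cL)$ is $(n-m)u_j$ plus a differential polynomial in $u_1,\dots,u_{j-1}$. It follows that each $u_j$ is a differential polynomial in the fields. Up to a change of the spectral parameter at infinity, \eqref{rat} is the rational reduction of \cite{Kr}.

The KP flows are
\begin{equation}\label{Lax}
\cL_y=-[(\cL^2)_+,\cL],\qquad \cL_t=4[(\cL^3)_+,\cL],\qquad \varpi=2u_1.
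\end{equation}
Let $G$ be a polynomial in $\varpi$ and its $x$-, $y$- and $t$-derivatives. Eliminating the $y$- and $t$-derivatives by \eqref{Lax} and then using \eqref{rat}, we obtain a polynomial $\widehat G$ in the fields and their $x$-derivatives.

\begin{Theorem}\label{T3}
The differential polynomial $G$ vanishes on $\cD_R$ if and only if $\widehat G$ is the zero polynomial. Thus the equations satisfied by $\varpi$ on $\cD_R$ are exactly those of the reduction \eqref{rat} with $n+m-1$ arbitrary fields.
\end{Theorem}

\begin{proof}
By Theorem~\ref{T2} we may take $R=\Delta_g/(l-k)$. Consider a soliton solution \eqref{sol} with pairs on $R=0$, distinct $k_\nu$ and $Q(k_\nu)\ne0$. We work near the origin with small $c_\nu$. Put
\[
\pi(\zeta)=\prod_\nu(\zeta-k_\nu),\qquad \phi=Xr,\qquad W(\zeta)=\pi(\zeta)\Bigl(1-\sum_\nu\frac{s_\nu\phi_\nu}{\zeta-k_\nu}\Bigr).
\]
Then $W(\zeta)=\zeta^N-(u+\sum k_\nu)\zeta^{N-1}+\cdots$ and $W(k_\nu)=-\pi'(k_\nu)s_\nu\phi_\nu$. The equation $(I+CM)\phi=Cr$ reads $\phi_\nu=c_\nu r_\nu W(l_\nu)/\pi(l_\nu)$. Hence the differential operator $W=W(\partial)$, with coefficients written on the left, annihilates the $N$ functions
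\[
f_\nu=e^{\theta(k_\nu)}+\varepsilon_\nu e^{\theta(l_\nu)},\qquad \varepsilon_\nu=c_\nu\pi'(k_\nu)/\pi(l_\nu).
\]
These functions satisfy $f_y=-f_{xx}$ and $f_t=4f_{xxx}$. By the standard Wronskian construction \cite{Di}, $\cL=W\partial W^{-1}$ solves \eqref{Lax}, with $u_1=u_x$.

Let $\widetilde W$ be the monic operator of order $N$ that annihilates the $Q(\partial)f_\nu$. Since $g(l_\nu)=g(k_\nu)$, we have $P(\partial)f_\nu=g(k_\nu)Q(\partial)f_\nu$. So both $\widetilde WQ(\partial)$ and $\widetilde WP(\partial)$ annihilate $\ker W$. Therefore
\begin{equation}\label{AB}
\widetilde WQ(\partial)=AW,\qquad \widetilde WP(\partial)=BW
\end{equation}
for monic differential operators $A$ and $B$ of orders $m$ and $n$. It follows that $A^{-1}B=Wg(\partial)W^{-1}=g(\cL)$. On these solutions, the value of $G$ is thus the value of $\widehat G$ at the fields defined by \eqref{AB}.

If $\widehat G=0$, then $G$ vanishes on these solitons, and hence on $\cD_R$ by Proposition~\ref{P:null}(ii).

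Conversely, let $G$ vanish on $\cD_R$, and let $\widehat G$ involve only derivatives of order less than $J$. By Proposition~\ref{P:jet} in Appendix~\ref{B}, the values of these derivatives at the origin fill a nonempty open subset of $\CC^{J(n+m-1)}$ as the soliton solution varies. The polynomial $\widehat G$ vanishes on this set, so it is zero.
\end{proof}

\subsection{Examples}

\noindent\textbf{Case 1: $K$ is a function of $L$.} Let $R=0$ be the graph $k=f(l)$ of a nonconstant rational function $f\neq\zeta$. Then $R$ is separated exactly when $g\circ f=g$ for some nonconstant $g$. Comparing degrees shows that $f$ must be a M\"obius transformation. It must have finite order, because it acts as an automorphism of the finite extension $\CC(\zeta)/\CC(g)$. Conversely, if $f$ has finite order $n$, its fixed field has a generator of degree $n$.

If $f$ fixes $\infty$, the generator is $(\zeta-a)^n$, where $a$ is the other fixed point, and there are $n-1$ fields. Otherwise the orbit of $\infty$ has $n$ points, so $m=n-1$ and there are $2n-2$ fields.

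In particular, the constraints $K=L+I$, $K=2L$ and $K=L^2$ impose no polynomial differential equation on $u$ beyond the consequences of \eqref{pKP}. The same holds for $R=(l+k)^2$, although $R=l+k$ gives the KdV system.

\medskip
\noindent\textbf{Case 2: the two BSQ reductions.} In \cite[Sec.~4.2]{ZSF} the BSQ system is obtained both from $R=k-\omega l$ and from $R=(k-\omega l)(k-\omega^2l)$, and the second family of solutions is the larger one. Both polynomials have the generator $\zeta^3$. By Theorem~\ref{T2}, no polynomial relation among the $S^{(i,j)}$ distinguishes the two families.

\medskip
\noindent\textbf{Case 3: conics.} Let $R=l^2-2lk\cos\vartheta+k^2-\sin^2\vartheta$ with $0<\vartheta<\pi$. The conic is parametrized by $k=\cos\varphi$, $l=\cos(\varphi+\vartheta)$. So $g(l)=g(k)$ means that $g(\cos\varphi)$, a rational function of $e^{i\varphi}$, is invariant under $\varphi\mapsto\varphi+\vartheta$. A reduction therefore exists exactly when $\vartheta/\pi$ is rational. If $e^{i\vartheta}$ has order $n$, the generator is the Chebyshev polynomial of degree $n$, and there are $n-1$ fields. The value $\vartheta=2\pi/3$ gives an extended BSQ system.

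\medskip
\noindent\textbf{Case 4: at most two fields.} The inequality $n+m-1\le2$ leaves only $(n,m)=(2,0)$, $(3,0)$ and $(2,1)$. By \eqref{rec} and \eqref{evo}, the first gives $\varpi_y=\gamma\varpi_x$ for a constant $\gamma$, hence the KdV equation in a moving frame. The second gives the BSQ and extended BSQ systems of \cite{ZSF}.

In the third case $g=\zeta+c/(\zeta-a)$ with $c\neq0$, up to an additive constant, and $R=(l-a)(k-a)-c$. Take $a=0$. Then $g(L)M-Mg(K)=rs^T-cL^{-1}rs^TK^{-1}$, and \eqref{id} gives $u_x=c(vw-1)$. Now \eqref{vw} closes to the AKNS system
\[
v_y=-v_{xx}-2c(vw-1)v,\qquad w_y=w_{xx}+2c(vw-1)w,
\]
which is a known pseudo-reduction \cite{H,WL}. Up to a shift of the spectral parameter, this is the only reduction \eqref{rat} with at most two fields besides the KdV, BSQ and extended BSQ types.

\section{Conclusions}

We have classified the polynomial constraints on the matrices $K$ and $L$ in the generalized Cauchy matrix approach to the KP system. Resonance forces any relation that holds on a curve of soliton parameters to hold on the non-diagonal components of all its compositions. Either these curves are infinite in number and no relation survives, or they make up a correspondence $g(l)=g(k)$. In the second case the field $\CC(g)$ determines all relations among the $S^{(i,j)}$, and the equations for $\varpi$ are those of \eqref{rat}.

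The results concern polynomial relations and polynomial differential equations. Nonlocal conditions are not excluded by them; for instance, the solitons with $K=L+I$ have period $2\pi i$ in $x$. We have not given generators of the full ideal $\cI_g$, and Theorem~\ref{T3} identifies only the equations for $\varpi$. Constraints involving the transpose of $C$, as in the BKP and CKP reductions, and the matrix and lattice KP systems remain to be studied.

\appendix

\section{Algebraic correspondences with finite closure}\label{A}

We prove Proposition~\ref{P:fin}. Let $\mathbb F$ be the field of all $f\in\CC(\zeta)$ with $f(l)=f(k)$ on $R_0=0$. This equality is preserved under composition, so it holds on every curve of $\cC(R)$. If $R$ is separated with generator $g$, these curves are components of $\Delta_g=0$, and $\cC(R)$ is finite.

Conversely, let $\cC(R)$ be finite, and let $E$ be the union of its curves and the diagonal. Then $E$ is a reflexive and transitive relation on $\CC$. Put $O(k)=\{l:(l,k)\in E\}$. For all but finitely many $k$, this set has the same number $q$ of elements, and
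\[
\prod_{l\in O(k)}(\zeta-l)=\zeta^q+f_1(k)\zeta^{q-1}+\dots+f_q(k)
\]
with rational functions $f_a$. If $(l,k)\in E$, transitivity gives $O(l)\subset O(k)$. At a generic point of $E$ both sets have $q$ elements, so they are equal. Hence all $f_a$ belong to $\mathbb F$. They are not all constant, because $k\in O(k)$. Thus $\mathbb F=\CC(g)$ with $g$ nonconstant, and $E\subset\{\Delta_g=0\}$. Since $R_0$ is squarefree, it divides $\Delta_g$.

At a generic point of any component of $\Delta_g=0$ we have $f_a(l)=f_a(k)$ for all $a$. Hence $l\in O(l)=O(k)$, and the component lies in $E$. \qed

\section{1-soliton solutions to the reduced system}\label{B}

We keep the notation of Sec.~\ref{s:lax} and put $y=t=0$.

\begin{Proposition}\label{P:jet}
Let $J\ge1$ and $N=J(n+m-1)$. One can choose $N$ pairs on $\Delta_g=0$ with the following property. The map sending $(\varepsilon_1,\dots,\varepsilon_N)$ to the derivatives of order less than $J$, at $x=0$, of the fields in \eqref{AB} has an invertible Jacobian at $\varepsilon=0$.
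\end{Proposition}

\begin{proof}
Let only one $\varepsilon_\nu$ be nonzero. Denote its pair by $(l,k)$, and put $\kappa=l-k$ and $\rho=Q(l)/Q(k)$. Then also $P(l)=\rho P(k)$. Both $W$ and $\widetilde W$ have the constant right factor $\prod_{\nu'\ne\nu}(\partial-k_{\nu'})$, which cancels from \eqref{AB}. Their remaining factors are
\[
\partial-k-\varepsilon'\kappa e^{\kappa x}+O(\varepsilon'^2)\qquad\text{and}\qquad\partial-k-\rho\varepsilon'\kappa e^{\kappa x}+O(\varepsilon'^2),
\]
where $\varepsilon'$ is a nonzero multiple of $\varepsilon_\nu$. To first order, \eqref{AB} gives
\[
A=Q(\partial)+\varepsilon'\kappa e^{\kappa x}A_{l,k}(\partial),\qquad B=P(\partial)+\varepsilon'\kappa e^{\kappa x}B_{l,k}(\partial),
\]
with the polynomials
\[
A_{l,k}(\zeta)=\frac{Q(\zeta+\kappa)-\rho Q(\zeta)}{\zeta-k},\qquad B_{l,k}(\zeta)=\frac{P(\zeta+\kappa)-\rho P(\zeta)}{\zeta-k}.
\]
Let $V(l,k)\in\CC^{n+m-1}$ collect the coefficients of these polynomials that correspond to the fields. Since $b_1-a_1$ is constant, $V$ determines both polynomials linearly. The $\nu$th column of the Jacobian is a nonzero multiple of
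\begin{equation}\label{col}
\bigl(V,\ \kappa V,\ \dots,\ \kappa^{J-1}V\bigr).
\end{equation}

The polynomial $\Delta_g(\zeta+\kappa,\zeta)$ has degree $n+m-1$ in $\zeta$, with leading coefficient $(n-m)\kappa$. For generic $\kappa$ its roots $k$ are simple, because $\Delta_g$ is squarefree. For each root,
\[
Q(\zeta)B_{k+\kappa,k}(\zeta)-P(\zeta)A_{k+\kappa,k}(\zeta)=\frac{\Delta_g(\zeta+\kappa,\zeta)}{\zeta-k}.
\]
The right sides are nonzero multiples of the Lagrange interpolation polynomials at these roots, so they are linearly independent. Hence the $n+m-1$ vectors $V(k+\kappa,k)$ form a basis of $\CC^{n+m-1}$.

A linear form on the vectors \eqref{col} can be written as $\Theta(\kappa)\cdot V$, where $\Theta$ is a vector of polynomials of degree less than $J$. Suppose that it vanishes at all but finitely many points of $\Delta_g/(l-k)=0$. Then $\Theta(\kappa)=0$ for generic $\kappa$, so the form is zero. The vectors \eqref{col} therefore span $\CC^N$, even after finitely many points are removed from the curve.

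We can now choose the pairs one at a time so that their columns are independent. At each step only finitely many points must be avoided to keep all $l_\nu$ and $k_\nu$ distinct and nonzero, with $Q(k_\nu)\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} R. Bhatia and P. Rosenthal, How and why to solve the operator equation $AX-XB=Y$, Bull. London Math. Soc. 29 (1997) 1--21.

\bibitem{NAH} F. W. Nijhoff, J. Atkinson and J. Hietarinta, Soliton solutions for ABS lattice equations: I. Cauchy matrix approach, J. Phys. A 42 (2009) 404005.

\bibitem{ZZ} D. J. Zhang and S. L. Zhao, Solutions to ABS lattice equations via generalized Cauchy matrix approach, Stud. Appl. Math. 131 (2013) 72--103.

\bibitem{ZSF} S. L. Zhao, S. F. Shen and W. Feng, Kadomtsev--Petviashvili system and reduction: generalized Cauchy matrix approach, arXiv preprint (April 2014).

\bibitem{FN} W. Fu and F. W. Nijhoff, On reductions of the discrete Kadomtsev--Petviashvili-type equations, arXiv:1705.04819.

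\bibitem{T} K. Takasaki, Direct linearization, Cauchy matrix and Sato Grassmannian, arXiv:2608.24538.

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Transformation groups for soliton equations: Euclidean Lie algebras and reduction of the KP hierarchy, Publ. RIMS 18 (1982) 1077--1110.

\bibitem{ZM} V. E. Zakharov and S. V. Manakov, Construction of higher-dimensional nonlinear integrable systems and of their solutions, Funct. Anal. Appl. 19 (1985) 89--101.

\bibitem{H} R. Hirota, Classical Boussinesq equation is a reduction of the modified KP equation, J. Phys. Soc. Japan 54 (1985) 2409--2415.

\bibitem{WL} R. Willox and I. Loris, KP constraints from reduced multi-component hierarchies, J. Math. Phys. 40 (1999) 6501--6525.

\bibitem{Kr} I. M. Krichever, General rational reductions of the KP hierarchy and their symmetries, Funct. Anal. Appl. 29 (1995) 75--80.

\bibitem{HL} G. F. Helminck and J. W. van de Leur, An analytic description of the vector constrained KP hierarchy, Commun. Math. Phys. 193 (1998) 627--641.

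\bibitem{Mi} J. W. Miles, Resonantly interacting solitary waves, J. Fluid Mech. 79 (1977) 171--179.

\bibitem{FS} B. L. Feigin and A. V. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem{Fr} M. Fried, Poncelet correspondences: finite correspondences; Ritt's theorem; and the Griffiths--Harris configuration for quadrics, J. Algebra 54 (1978) 467--493.

\bibitem{Bu} M. Buchacher, Separating variables in bivariate polynomial ideals: the local case, arXiv:2404.10377.

\bibitem{Di} L. A. Dickey, Soliton Equations and Hamiltonian Systems, 2nd ed., World Scientific, 2003.

\end{thebibliography}

\end{document}
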